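# Sharper Limits on Truthful Maximin Share Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized mechanisms without payments that allocate indivisible goods to $n$ agents with additive valuations. The mechanism must be truthful in expectation (TIE) and must give every agent a fraction of her maximin share (MMS) in every realized allocation. Babaioff and Frosh [BF26] showed that the best fraction is $\frac23$ for two agents, at most $\frac67$ for three, and at most $\frac9{10}$ for four or more. We lower the bound to $\frac45$ for three agents and to $\frac78$ for four. The constructions use six and eight goods, allow free disposal, and lie in a range where exact MMS allocations always exist. The new ingredient is a good so valuable to two types of agent that truthfulness essentially fixes their probabilities of receiving it. For $n\ge5$ we do not lower the constant $\frac9{10}$. We do show that, for every $n\ge3$, this bound persists under Bayesian incentive compatibility with independent, identically distributed valuations.

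## 1 Introduction

A set of indivisible goods is to be divided among $n$ equally entitled agents. Their valuations are additive and private, and money cannot be used. We ask how much value can be promised to each of them if the allocation rule must also elicit honest reports.

**The maximin share benchmark.** An agent's *maximin share* [Bud11] is the largest value $\mu$ such that the goods can be split into $n$ bundles, each worth at least $\mu$ to her. With three or more agents it may be impossible to give everyone this much [KPW18]. When valuations are known, one can guarantee $\frac79$ of the MMS for every $n$ [HZ25], $\frac{11}{12}$ for three agents [FN22], and $\frac45$ for four [GHS+18].

**Private valuations and incentives.** Deterministic truthful mechanisms that allocate all goods give no constant fraction of the MMS, even to two agents [ABCM17]. Lotteries do much better. Under TIE, Bu and Tao [BT25] guarantee $\frac1n$ of the MMS in every outcome. Babaioff, Feige, and Manaker Morag [BFM26] guarantee $\Omega(1/\log n)$ in general and $\frac23$ for two agents. Ma, Tao, and Wang [MTW26] guarantee $\frac16$ for all $n$.

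**The remaining gap.** The strongest impossibility results we know for unrestricted TIE mechanisms are those of Babaioff and Frosh [BF26]. Their bound is tight for two agents. For three agents it is $\frac67$, and from four agents onward it is $\frac9{10}$. Their results also leave Bayesian incentive compatibility untreated.

> *Are $\frac67$ and $\frac9{10}$ the right limits once there are more than two agents, and is the loss caused only by insisting on dominant strategies?*

We show that these are not the right limits for three and four agents, and that a constant loss remains under Bayesian incentives.

### 1.1 Our Results

All the bounds allow goods to be discarded. None assumes symmetry, efficiency, or bounded computation.

**Three agents.** No TIE mechanism guarantees more than $\frac45$ of the MMS ex post. The proof uses six goods. The earlier bound of $\frac67$ used nine.

**Four agents.** No TIE mechanism guarantees more than $\frac78$ of the MMS ex post. The proof uses eight goods. The earlier bound of $\frac9{10}$ used nine.

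Exact MMS allocations exist whenever there are at most $n+5$ goods [FST21]. In both constructions, therefore, truthfulness accounts for the whole loss.

**Bayesian incentives.** For every $n\ge3$ and $\alpha>\frac9{10}$, there is an i.i.d. prior under which no Bayesian incentive compatible mechanism guarantees $\alpha$-MMS ex post. This is a short consequence of a lemma in [BF26].

**What remains open.** We do not determine the optimal factor for any $n\ge3$. For $n\geq5$, the best upper bound we know is still $\frac9{10}$.

### 1.2 Proof Approach

Our outline comes from the incentive chains that Lin, Tao, Wu, and Zhang [LTWZ26] developed for chores and that [BF26] adapted to goods. Most agents have a valuation $H$ with $n-1$ large goods and one bundle of small goods. An auxiliary report $A$ forces the mechanism to offer many small goods to an agent who faces only $H$-reports. An agent of type $L$ takes this offer, which leaves little for the $H$-agents. One of them then profits from a misreport.

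In the three-agent proof of [BF26], fairness alone makes that misreport profitable in every outcome. This requirement is restrictive, and we drop it. Our misreport $B$ admits fair outcomes that are bad for the deviator, but only when one particular good $b$ goes to the $L$-agent or is discarded.

We make $b$ overwhelmingly valuable under both $H$ and $B$. Switching between these two reports then barely changes an agent's chance of receiving $b$. At profiles with at least two $B$-reports, fairness forces $b$ to go to an agent other than $L$. The incentive constraints carry this conclusion, up to a small error, to the profile with a single $B$-report. There, fairness alone would not imply it.

### 1.3 Additional Related Work

**Impossibility without incentives.** Even with known valuations, one cannot guarantee more than $\frac{39}{40}$ of the MMS for three agents [FST21], or more than $\frac{20}{21}$ for four [EG26].

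**Bayesian fair division.** Gkatzelis, Psomas, Tan, and Verma [GPTV23] show that Bayesian incentive compatibility can achieve fairness properties that deterministic dominant-strategy mechanisms cannot. Theorem 2 limits this approach for ex-post MMS guarantees.

**Construction credit.** The roles of $H$, $A$ and $L$, and the use of a small perturbation to break a tie, are taken from [LTWZ26, BF26]. The instances in Sections 3 and 4 and the argument about $b$ are new to our knowledge. That argument is related in spirit to impartial division, where an agent's share cannot depend on her own report [CMT08]. We use no result from that literature. The instance and the bundle lemma in Section 5 are due to [BF26].

### 1.4 Organization

Section 2 gives the model, the theorems, and two preliminary lemmas. Sections 3 and 4 treat three and four agents. Section 5 treats Bayesian incentives.

## 2 Model and statement of results

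There are $n$ risk-neutral agents and a set $G$ of $m$ goods. Valuations are nonnegative and additive.

**Allocations and mechanisms.** An allocation gives the agents pairwise disjoint bundles, which need not cover $G$. A mechanism maps reported valuations to a lottery over allocations. We write $X_i(v_i,v_{-i})$ for the random bundle of agent $i$.

**Truthfulness in expectation.** A mechanism is *TIE* if, for all $i$, $v_i$, $v_i'$ and $v_{-i}$,
$$
\mathbb E[v_i(X_i(v_i,v_{-i}))]\ \ge\ \mathbb E[v_i(X_i(v_i',v_{-i}))].
$$
It is *Bayesian incentive compatible* (BIC) for a prior $\mathcal F$ if this inequality holds, for $v_i,v_i'$ in the support of $\mathcal F$, after averaging over independent draws of the other valuations from $\mathcal F$. Every TIE mechanism is BIC for every prior.

**Maximin shares.** Let $\mu_v=\max\min_j v(P_j)$, where the maximum is over partitions $(P_1,\dots,P_n)$ of $G$. Given $\alpha$, a bundle $S$ is *fair* for a report $v$ if $v(S)\ge\alpha\mu_v$. An allocation is fair, or *$\alpha$-MMS*, if every agent's bundle is fair for her report. A mechanism is *ex-post $\alpha$-MMS* if it only ever outputs such allocations.

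**Theorem 1.** *Consider additive valuations and mechanisms without payments, with free disposal.*

1. *For three agents and any $m\ge6$, no TIE mechanism is ex-post $\alpha$-MMS with $\alpha>\frac45$.*
2. *For four agents and any $m\ge8$, no TIE mechanism is ex-post $\alpha$-MMS with $\alpha>\frac78$.*

**Theorem 2.** *Let $n\ge3$ and $\alpha>\frac9{10}$. There is a prior supported on two additive valuations over $n+5$ goods for which no BIC mechanism is ex-post $\alpha$-MMS. The two valuations induce the same strict ranking of the goods, and the mechanism may depend on the prior.*

| $n$ | Guarantee without incentives | Upper bound in [BF26] | Upper bound here |
|---|---|---|---|
| $3$ | $11/12$ | $6/7$ (TIE) | $\mathbf{4/5}$ (TIE) |
| $4$ | $4/5$ | $9/10$ (TIE) | $\mathbf{7/8}$ (TIE) |
| any $n\ge3$ | $7/9$ | $9/10$ (TIE) | $9/10$ (**BIC**) |

It suffices to prove Theorem 1 for $m=6$ and $m=8$, respectively. Further goods can be valued at zero by every report, which changes neither utilities nor shares. We may also assume $\alpha\le1$ throughout.

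**Two preliminary lemmas.** The first is the standard symmetrization argument.

**Lemma 1.** *If an ex-post $\alpha$-MMS TIE mechanism exists, then an anonymous one exists: permuting the reports permutes the agents' bundles, in distribution.*

*Proof.* Assign the agents to the roles of the given mechanism by a uniformly random permutation, chosen independently of the reports. Each fixed permutation gives a TIE, ex-post $\alpha$-MMS mechanism. Their mixture keeps both properties and is anonymous. $\square$

In Sections 3 and 4 the mechanism is anonymous. The distribution of an agent's bundle then depends only on her report $T$ and on the multiset $Q$ of the other reports. We denote this random bundle by $X(T\mid Q)$. Both instances have a distinguished good $b$, and we put
$$
p(T\mid Q)=\Pr[\,b\in X(T\mid Q)\,].
$$
For example, $p(B\mid LH)$ and $p(H\mid LB)$ are the probabilities that the $B$-agent and the $H$-agent, respectively, receive $b$ at the profile $(L,B,H)$.

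**Lemma 2.** *Let $T(b)=K>0$ and $T(G\setminus\{b\})=W$. For every report $S$ and every $Q$, TIE implies*
$$
p(T\mid Q)\ \ge\ p(S\mid Q)-\frac WK .
$$

*Proof.* We have
$$
K\,p(T\mid Q)+W\ \ge\ \mathbb E[T(X(T\mid Q))]\ \ge\ \mathbb E[T(X(S\mid Q))]\ \ge\ K\,p(S\mid Q).\qquad\square
$$

## 3 Three agents: an upper bound of $\frac45$ MMS for TIE mechanisms

Fix $\frac45<\alpha\le1$, and suppose an anonymous TIE mechanism is ex-post $\alpha$-MMS. Choose $\varepsilon\in(0,1)$ with $4+\varepsilon<5\alpha$, and an integer $M>240/\varepsilon$. We use six goods and four reports.

| Report | $b$ | $c$ | $e$ | $f$ | $u_1$ | $u_2$ | Partition showing MMS $\ge5$ |
|---|---|---|---|---|---|---|---|
| $H$ | $M$ | $5$ | $1$ | $2$ | $1$ | $1$ | $\{b\},\ \{c\},\ \{e,f,u_1,u_2\}$ |
| $A$ | $4+\varepsilon$ | $4+\varepsilon$ | $3$ | $2$ | $1$ | $1$ | $\{b,u_1\},\ \{c,u_2\},\ \{e,f\}$ |
| $L$ | $4$ | $2$ | $5$ | $2$ | $1$ | $1$ | $\{e\},\ \{b,u_1\},\ \{c,f,u_2\}$ |
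| $B$ | $M^2$ | $3$ | $3$ | $2$ | $1$ | $1$ | $\{b\},\ \{e,f\},\ \{c,u_1,u_2\}$ |

Every fair bundle has reported value above $4+\varepsilon$. For the integer-valued reports $H,L,B$, it therefore has value at least $5$.

Put $R=\{f,u_1,u_2\}$ and $D=R\cup\{e\}$. All four reports agree on $R$. Let $r(S)$ be their common value for $S\cap R$, so that $r(G)=4$. A fair $H$-bundle contains $b$, or $c$, or all of $D$.

**Roadmap of the incentive comparisons.** Each arrow changes one agent's report.

| Step | True valuation | Comparison | Conclusion |
|---|---|---|---|
| 1 | $A$ | $(A,H,H)\to(H,H,H)$ | $A$ gets $e$, and $\mathbb E[r]\ge2+\frac{2\varepsilon}3$. |
| 1 | $L$ | $(L,H,H)\to(A,H,H)$ | So does $L$, which leaves each $H$-agent at most $\frac{M+7}2-\frac\varepsilon3$. |
| 2 | $B$ | $(L,B,H)\to(L,H,H)$ | At $(L,B,H)$, agent $B$ gets $b$ with probability almost $\frac12$. |
| 2 | $H$ | $(L,B,H)\to(L,B,B)$ | So does agent $H$. |
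| 3, 4 | $H$ | $(L,H,H)\to(L,B,H)$ | The deviation yields at least $\frac{M+7}2-\frac{80}M$. |

**Step 1: bound a truthful $H$-agent's utility at $(L,H,H)$.** Let $T\in\{A,L\}$. We claim that in every fair allocation at $(T,H,H)$, the $T$-agent receives a subset of $D$ containing $e$.

Suppose she holds $b$ or $c$. Neither is fair for her alone, so she holds a second good. Her bundle then meets two of the three sets $\{b\},\{c\},D$. But the two $H$-agents need two of these sets intact, a contradiction. Thus her bundle lies in $D$. It contains $e$, since $R$ is worth only $4$. This proves the claim. It also follows that the two $H$-agents receive one each of $b$ and $c$, so
$$
p(H\mid LH)=\tfrac12. \tag{1}
$$

At $(H,H,H)$, fairness forces the three bundles to be $\{b\},\{c\},D$. By anonymity, each agent receives each of them with probability $\frac13$. A true $A$-agent facing $H,H$ can therefore obtain expected value $A(G)/3=5+\frac{2\varepsilon}3$ by reporting $H$. By the claim, her truthful bundle is worth $3+r$. Hence TIE gives
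$$
\mathbb E[r(X(A\mid HH))]\ge2+\tfrac{2\varepsilon}3 .
$$
A true $L$-agent values both $X(L\mid HH)$ and $X(A\mid HH)$ at $5+r$. Her incentive constraint gives
$$
\mathbb E[r(X(L\mid HH))]\ge2+\tfrac{2\varepsilon}3 .
$$
At $(L,H,H)$, the two $H$-agents share $b$, $c$, and at most the part of $R$ that $L$ does not receive. Their total expected value is at most $M+5+4-(2+\frac{2\varepsilon}3)$. By anonymity,
$$
\mathbb E[H(X(H\mid LH))]\ \le\ \frac{M+7}2-\frac\varepsilon3 . \tag{2}
$$

**Step 2: determine who receives $b$ at $(L,B,H)$.** First consider $(L,B,B)$, and suppose neither $B$-agent receives $b$. Each needs value $5$. The goods other than $b$ all have positive $B$-value, totalling $10$, so the two $B$-agents take all of them. The $L$-agent is left with at most $b$, which is not fair for her. Thus $b$ always goes to a $B$-agent, and
$$
p(B\mid LB)=\tfrac12. \tag{3}
$$
Both $H$ and $B$ give total value $10$ to $G\setminus\{b\}$. Apply Lemma 2 to a true $B$-agent facing $L,H$, using (1). Then apply it to a true $H$-agent facing $L,B$, using (3). We obtain
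$$
p(B\mid LH)\ge\frac12-\frac{10}{M^2},
\qquad
p(H\mid LB)\ge\frac12-\frac{10}{M}. \tag{4}
$$

**Step 3: the bundle lemma.**

**Lemma 3.** *In a fair allocation at $(L,B,H)$ in which the $H$-agent receives $b$, the $B$-agent's bundle has $H$-value at least $7$.*

*Proof.* Suppose the $L$-agent does not receive $e$. She then needs value $5$ from $\{c,f,u_1,u_2\}$, whose $L$-values are $2,2,1,1$. So she takes $c$, $f$, and at least one of $u_1,u_2$. This leaves the $B$-agent at most $e$ and one unit good, of total $B$-value $4$, which is not fair.

Hence the $L$-agent receives $e$, and the $B$-agent's bundle $Y$ lies in $\{c\}\cup R$. Since $B(Y)\ge5$, $B(R)=4$ and $B(c)=3$, we must have $c\in Y$ and $r(Y)\ge2$. Therefore $H(Y)\ge5+2=7$. $\square$

**Step 4: a true $H$-agent gains by reporting $B$.** Let a true $H$-agent facing $L,H$ report $B$. If she receives $b$, her true value is at least $M$. If the other $H$-agent receives $b$, her true value is at least $7$ by Lemma 3. These two events are disjoint, so (4) gives
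$$
\mathbb E[H(X(B\mid LH))]
\ \ge\ M\Big(\frac12-\frac{10}{M^2}\Big)+7\Big(\frac12-\frac{10}M\Big)
\ =\ \frac{M+7}2-\frac{80}M .
$$
Since $M>240/\varepsilon$, this exceeds the truthful utility bounded in (2), contradicting TIE. This proves part 1 of Theorem 1. $\square$

## 4 Four agents: an upper bound of $\frac78$ MMS for TIE mechanisms

The plan is the same. This time the conclusion about $b$ must be carried through one more profile.

Fix $\frac78<\alpha\le1$, and suppose an anonymous TIE mechanism is ex-post $\alpha$-MMS. Choose $\varepsilon\in(0,1)$ with $7+\varepsilon<8\alpha$, and an integer $M>1752/\varepsilon$. The eight goods are three *large* goods $b,c,d$, two goods $e_1,e_2$, and three *unit* goods $u_1,u_2,u_3$. Let $D=\{e_1,e_2,u_1,u_2,u_3\}$.

| Report | $b$ | $c$ | $d$ | Each $e_j$ | Each $u_j$ | MMS at least | Witnessing partition |
|---|---|---|---|---|---|---|---|
| $H$ | $M$ | $8$ | $7$ | $2$ | $1$ | $7$ | $\{b\},\{c\},\{d\},D$ |
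| $A$ | $7+\varepsilon$ | $7+\varepsilon$ | $7+\varepsilon$ | $4$ | $1$ | $8$ | $\{b,u_1\},\{c,u_2\},\{d,u_3\},\{e_1,e_2\}$ |
| $L$ | $5$ | $4$ | $4$ | $8$ | $1$ | $8$ | $\{b,u_1,u_2,u_3\},\{c,d\},\{e_1\},\{e_2\}$ |
| $B$ | $M^2$ | $7$ | $6$ | $4$ | $1$ | $8$ | $\{b\},\{c,u_1\},\{d,u_2,u_3\},\{e_1,e_2\}$ |

Since $7\alpha>6$, a fair $H$-bundle has value at least $7$. It therefore contains a large good or all of $D$.

A fair $A$-bundle has value above $7+\varepsilon$, and a fair bundle for $L$ or $B$ has value at least $8$. In particular, a fair bundle for $A$ or $B$ that lies in $D$ contains both $e_1$ and $e_2$. Indeed, one $e_j$ together with all three unit goods is worth only $7$.

**Roadmap of the incentive comparisons.**

| Step | True valuation | Comparison | Conclusion |
|---|---|---|---|
| 1 | $A$ | $(A,H,H,H)\to(H,H,H,H)$ | $A$ gets $e_1,e_2$ and at least $\frac{3\varepsilon}4$ unit goods in expectation. |
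| 1 | $L$ | $(L,H,H,H)\to(A,H,H,H)$ | Each $H$-agent is left with at most $\frac{M+18}3-\frac\varepsilon4$. |
| 2 | $B$ | $(L,B,B,B)\to(L,B,B,H)$ | At $(L,B,B,H)$, each $B$-agent gets $b$ with probability almost $\frac13$. |
| 2 | $H$ | $(L,B,H,H)\to(L,B,B,H)$ | At $(L,B,H,H)$, so does each $H$-agent. |
| 2 | $B$ | $(L,B,H,H)\to(L,H,H,H)$ | At $(L,B,H,H)$, so does the $B$-agent. |
| 3, 4 | $H$ | $(L,H,H,H)\to(L,B,H,H)$ | The deviation yields at least $\frac{M+18}3-\frac{438}M$. |

**Step 1: bound a truthful $H$-agent's utility at $(L,H,H,H)$.** Let $T\in\{A,L\}$, and consider a fair allocation at $(T,H,H,H)$. The $H$-agents need three of the four sets $\{b\},\{c\},\{d\},D$ intact, so the $T$-agent's bundle meets at most one of them. No single large good is fair for her. Her bundle is therefore a nonempty subset of $D$, and each $H$-agent receives one large good. In particular,
$$
p(H\mid LHH)=\tfrac13. \tag{5}
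$$

At $(H,H,H,H)$, the bundles must be $\{b\},\{c\},\{d\},D$, and each agent receives each with probability $\frac14$. A true $A$-agent can thus obtain $A(G)/4=8+\frac{3\varepsilon}4$ by reporting $H$. Her truthful bundle consists of $e_1,e_2$ and some unit goods. By TIE, the expected number of those unit goods is at least $\frac{3\varepsilon}4$.

A true $L$-agent can obtain the same lottery by reporting $A$. Hence
$$
\mathbb E[L(X(L\mid HHH))]\ge16+\tfrac{3\varepsilon}4 .
$$
For every $S\subseteq D$ we have $L(S)\le H(S)+12$, so
$$
\mathbb E[H(X(L\mid HHH))]\ge4+\tfrac{3\varepsilon}4 .
$$
Since $H(G)=M+22$, the three $H$-agents together receive expected value at most $M+18-\frac{3\varepsilon}4$. By anonymity,
$$
\mathbb E[H(X(H\mid LHH))]\ \le\ \frac{M+18}3-\frac\varepsilon4 . \tag{6}
$$

**Step 2: determine who receives $b$ at $(L,B,H,H)$.** We first claim that at both $(L,B,B,B)$ and $(L,B,B,H)$, every fair allocation gives $b$ to one of the three agents other than $L$.

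Suppose not. A fair bundle for $B$ or $H$ that omits $b$ contains one of the disjoint sets $\{c\},\{d\},\{e_1,e_2\}$. So the three agents hold one of these sets each. The $L$-agent can receive only $b$ and unit goods, and to reach value $8$ she needs all four of them. At least two agents report $B$, and at most one of these holds $\{e_1,e_2\}$. Another $B$-agent therefore holds only $c$ or only $d$, which is not fair. This proves the claim, and anonymity gives
$$
p(B\mid LBB)=\tfrac13,
\qquad
2\,p(B\mid LBH)+p(H\mid LBB)=1. \tag{7}
$$

We now apply Lemma 2 three times, using $B(G\setminus\{b\})=24$ and $H(G\setminus\{b\})=22$.

For a true $B$-agent facing $L,B,B$, the lemma gives $p(H\mid LBB)\le\frac13+\frac{24}{M^2}$. The second equation in (7) then yields
$$
p(B\mid LBH)\ge\frac13-\frac{12}{M^2}.
$$
For a true $H$-agent facing $L,B,H$, the lemma and $M\geq12$ give
$$
p(H\mid LBH)\ \ge\ \frac13-\frac{12}{M^2}-\frac{22}M\ \ge\ \frac13-\frac{23}M. \tag{8}
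$$
For a true $B$-agent facing $L,H,H$, the lemma and (5) give
$$
p(B\mid LHH)\ \ge\ \frac13-\frac{24}{M^2}. \tag{9}
$$
Both (8) and (9) concern the profile $(L,B,H,H)$, and (8) applies to each of its two $H$-agents.

**Step 3: the bundle lemma.**

**Lemma 4.** *In a fair allocation at $(L,B,H,H)$ in which an $H$-agent receives $b$, the $B$-agent's bundle has $H$-value at least $9$.*

*Proof.* Let $Y$ be the $B$-agent's bundle, and suppose $e_1,e_2\in Y$. The $H$-agent without $b$ cannot receive all of $D$, so she holds $c$ or $d$. The $L$-agent is left with at most one of $c,d$ and the three unit goods. These have $L$-value at most $7$, which is not fair.

Thus $Y$ does not contain both $e_1$ and $e_2$, and so it contains $c$ or $d$. There are two cases.

- If $c\in Y$, then $Y$ contains a further good, because $B(c)=7$. Every good has $H$-value at least $1$, so $H(Y)\ge8+1=9$.
- If $d\in Y$ and $c\notin Y$, then $Y$ contains some $e_j$ or at least two unit goods, because $B(d)=6$. Either way, $H(Y)\ge7+2=9$. $\square$

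**Step 4: a true $H$-agent gains by reporting $B$.** Let a true $H$-agent facing $L,H,H$ report $B$. Her true value is at least $M$ when she receives $b$. By Lemma 4, it is at least $9$ when either of the two $H$-reporters receives $b$. These three events are disjoint. By (8) and (9),
$$
\mathbb E[H(X(B\mid LHH))]
\ \ge\ M\Big(\frac13-\frac{24}{M^2}\Big)+18\Big(\frac13-\frac{23}M\Big)
\ =\ \frac{M+18}3-\frac{438}M .
$$
Since $M>1752/\varepsilon$, this exceeds the bound in (6), contradicting TIE. This proves part 2 of Theorem 1. $\square$

**Why the construction stops at four agents.** The report $A$ needs one unit good for each of the $n-1$ large goods. All the unit goods together with one $e_j$ must still be unfair for her. This requires an MMS of at least $2n$ units, and hence $\alpha>1-\frac1{2n}$. At $n=5$ that threshold is already $\frac9{10}$.

## 5 $n\ge3$: an upper bound of $\frac9{10}$ MMS for BIC mechanisms

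The general bound of [BF26] uses a single deviation from a profile of identical reports. A prior concentrated near that profile makes the same deviation profitable on average. We use the following result as stated there.

**Lemma 5** ([BF26, Section 5, Step 1 and Lemma 1]). *Let $n\ge3$, $\frac9{10}<\alpha'\le1$ and $\varepsilon\in(0,1)$, with $\alpha'(10-\varepsilon)>9$. Consider the following two valuations on $n+5$ goods.*

| | Each of $n-3$ goods | One good | One good | One good | Each of three goods | Each of two goods |
|---|---|---|---|---|---|---|
| $v$ | $10$ | $7$ | $6$ | $6-\varepsilon$ | $3$ | $1$ |
| $w$ | $9$ | $7$ | $5$ | $4$ | $3$ | $1$ |

*Then $\mu_v=10-\varepsilon$ and $\mu_w=9$. Moreover, at a profile with one report $w$ and $n-1$ reports $v$, every $\alpha'$-MMS allocation gives the $w$-reporter a bundle $Y$ with $v(Y)\ge10$. Free disposal is allowed.*

**The instance.** Fix $\frac9{10}<\alpha\le1$. Choose $\alpha'\in(\frac9{10},\alpha)$, and then $\varepsilon$ as in Lemma 5. List the goods $g_1,\dots,g_m$ in the order of the table. Let $t$ be an additive valuation with
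$$
t(g_1)>\dots>t(g_m)>0,
\qquad
t(G)\le\min\{\varepsilon/2,\ 9(\alpha-\alpha')\}.
$$
Put $\hat v=v+t$ and $\hat w=w+t$. Both rank the goods strictly as $g_1\succ\dots\succ g_m$.

The prior assigns probability $\eta$ to $\hat w$ and $1-\eta$ to $\hat v$. Write $q=(1-\eta)^{n-1}$, and take $\eta>0$ small enough that
$$
(1-q)\cdot10n\ <\ q\cdot\frac{\varepsilon}{2n}. \tag{10}
$$
Suppose a mechanism is BIC for this prior and is ex-post $\alpha$-MMS.

**Step 1: transfer the bundle lemma.** If a bundle $S$ is $\alpha$-fair for $\hat v$, then
$$
v(S)\ \ge\ \alpha\mu_{\hat v}-t(G)\ \ge\ \alpha\mu_v-9(\alpha-\alpha')\ \ge\ \alpha'\mu_v,
$$
since $\mu_v\ge9$. The same calculation applies to $\hat w$ and $w$. By Lemma 5, an agent who reports $\hat w$ against $n-1$ reports $\hat v$ always receives a bundle of $\hat v$-value at least $10$.

**Step 2: compare truthful reporting with the deviation to $\hat w$.** We have $\hat v(G)\le10n-\frac\varepsilon2$. So when everyone reports $\hat v$, some agent $i$ has expected value at most $10-\frac\varepsilon{2n}$.

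Let her true valuation be $\hat v$. With probability $q$, all her opponents also have valuation $\hat v$. Averaged over the prior, her truthful utility is therefore at most
$$
q\Big(10-\frac{\varepsilon}{2n}\Big)+(1-q)\cdot10n,
$$
which is less than $10q$ by (10). By Step 1, reporting $\hat w$ gives her at least $10q$. This contradicts BIC and proves Theorem 2. $\square$

## AI disclosure

The results and the text were produced by an AI system. The proofs have not been independently checked by a person or by a computer program.
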